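\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\title{Hartogs' theorems and almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth almost complex manifold, tamed by a symplectic form, which is compact or has a continuous plurisubharmonic exhaustion. We prove that all separately holomorphic maps from products of almost complex manifolds to $X$ are holomorphic if and only if $X$ contains no rational curve. This is true although Hartogs' lemma and extension from Hartogs figures can both fail for such targets. For real analytic structures, we prove the extension theorem as well.
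\end{abstract}
\maketitle

\section{Introduction}
Manifolds and almost complex structures are of class $C^\infty$, and $(X,J)$ is an almost complex manifold. We write $\dd$ for the unit disc of $\cc$ and $J_0$ for the standard structure of $\cc^n$. A map between almost complex manifolds is \emph{holomorphic} if it is $C^1$ and its differential is complex linear. By elliptic regularity it is then smooth. A \emph{rational curve} is a nonconstant holomorphic map $\pp^1\to X$.

For a real $2$-form $\theta$ on $X$, we write $\theta\geq0$ (resp.\ $\theta>0$) if $\theta(v,Jv)\geq0$ (resp.\ $>0$) for all $v\neq0$. We put $d^cu=-du\circ J$. An upper semicontinuous function $u$ is \emph{plurisubharmonic} if it is subharmonic on every holomorphic disc. For smooth $u$ this means $dd^cu\geq0$, and $u$ is \emph{strictly} plurisubharmonic if $dd^cu>0$.

\begin{definition}
The manifold $X$ is \emph{tamed} if it carries a closed $2$-form $\omega>0$. It is \emph{weakly complete} if it carries a continuous plurisubharmonic function $\rho$ whose sublevel sets $\{\rho\leq t\}$ are compact.
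\end{definition}

Every compact manifold is weakly complete. A map defined on an open subset of a product $M_1\times\dots\times M_k$ of almost complex manifolds is \emph{separately holomorphic} if it is holomorphic in each factor when the other variables are fixed. No joint continuity or boundedness is required.

\medskip
Hartogs \cite{Har} proved that separately holomorphic functions are holomorphic, and that holomorphic functions extend from a Hartogs figure to the polydisc. For maps into a complex manifold, Shiffman \cite{Shi} showed that the second property implies the first. Ivashkovich \cite{Iv1} proved that a holomorphically convex K\"ahler manifold has the extension property exactly when it contains no rational curve, and he treated tamed complex structures in \cite{Iv2}. The general cross theorems of Alehyane and Zeriahi \cite{AZ} and of Nguy\^en \cite{Ngu} also assume that the target is a complex space with the extension property.

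Does the theorem on separate holomorphy survive when $J$ is not integrable? The answer is easily seen to be yes if the partial maps are known to be equicontinuous, for instance if $X$ is Kobayashi hyperbolic. To our knowledge, the question has not been settled in general, even when $X$ has a strictly plurisubharmonic exhaustion. Power series are not available, and the two statements on which the known proofs rest become false:

\begin{proposition}\label{counter}
There are an almost complex structure $J$ on $\rr^4$, for which $|x|^2$ is strictly plurisubharmonic, and a smooth map $f:\dd^2\to(\rr^4,J)$ such that
\begin{enumerate}[(i)]
\item $f$ is holomorphic on $\frac14\dd\times\dd$ and each $f(\cdot,w)$ is holomorphic on $\dd$, but $f$ is not holomorphic;
\item $f$ is holomorphic on $H=(\dd\times\frac12\dd)\cup(\{\frac12<|z|<1\}\times\dd)$, but $f|_H$ has no holomorphic extension to $\dd^2$.
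\end{enumerate}
\end{proposition}

Our main result says that rational curves nevertheless remain the only obstruction.

\begin{theorem}\label{main}
Let $X$ be a tamed and weakly complete almost complex manifold. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ contains no rational curve;
\item for all almost complex manifolds $M_1,\dots,M_k$ and every open set $\Omega\subset M_1\times\dots\times M_k$, every separately holomorphic map $\Omega\to X$ is holomorphic;
\item every separately holomorphic map $\dd^2\to X$ is continuous.
\end{enumerate}
\end{theorem}

In particular, (ii) holds if $X$ has a smooth strictly plurisubharmonic exhaustion $\rho$, since then $\omega=dd^c\rho$ tames $J$. It also holds for every tamed structure on a closed symplectic manifold whose symplectic form vanishes on $\pi_2$. Weak completeness cannot be omitted (see Example \ref{ex}).

The failure of extension in Proposition \ref{counter} disappears in the real analytic category:

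\begin{theorem}\label{ext}
Let $(X,J)$ be real analytic, tamed, weakly complete and without rational curves. Let $W$ be a connected real analytic manifold, and equip $\dd\times W$ with a real analytic almost complex structure $J'$ for which all the discs $\zeta\mapsto(\zeta,w)$ are holomorphic. Let $W_0\subset W$ be open and nonempty, and let $A=\{r<|\zeta|<1\}$ with $0<r<1$. Then every holomorphic map $(\dd\times W_0)\cup(A\times W)\to X$ extends holomorphically to $\dd\times W$.
\end{theorem}

Here is the plan of the proof of Theorem \ref{main} for two factors. We apply Baire's theorem to the singular set of the map, as in the classical proof of the Looman--Menchoff theorem. A piece of this set is then contained in a product $E\times F$ of closed sets, and the cross over $E$ and $F$ is sent into a small ball. It remains to show that the map cannot leave a slightly larger ball near the edge $E\times F$. This is Theorem \ref{cross}, a nonlinear relative of the boundary cross theorems of Dru\.zkowski \cite{Dru}, Gonchar \cite{Gon}, and Pflug and Nguy\^en \cite{PN}.

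The difficulty is that $E$ and $F$ have no regularity and that the areas of the horizontal and vertical discs are not under control. We use oblique curves $h_1(z)h_2(w)=\lambda$ instead. Each $h_j$ is a Riemann map multiplied by an outer function, which keeps these curves away from the part of the boundary where nothing is known. Stokes' theorem then bounds their area. The passage from area bounds to compactness, in the absence of rational curves, follows Ivashkovich \cite{Iv1}.

For Theorem \ref{ext}, we invert the nonlinear Cauchy--Riemann operator in a Banach algebra on which analytic functions operate, and we obtain the remaining equations by analyticity. Alexandre and Mazzilli \cite{AM} use this technique for discs with a prescribed infinite jet. Here the values on an annulus are prescribed.

\medskip
Section \ref{sec-counter} contains the proof of Proposition \ref{counter}. The cross theorem occupies Section \ref{sec-cross}. Theorems \ref{main} and \ref{ext} are proved in Section \ref{sec-main}.

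\section{A counter-example to Hartogs' lemma and to Hartogs extension}\label{sec-counter}

\begin{proof}[Proof of Proposition \ref{counter}]
Write $z=x_1+iy_1$ and $w=x_2+iy_2$. Let $\chi\not\equiv0$ be a smooth real function with compact support in $\{\frac14<|z|<\frac12,\ \frac12<|w|<1\}$. Define $J$ by $J^2=-\mathrm{Id}$ and
$$J\frac{\partial}{\partial x_1}=\frac{\partial}{\partial y_1},\qquad J\frac{\partial}{\partial x_2}=e^{\chi}\frac{\partial}{\partial y_2}.$$
If $\chi$ is $C^1$-small, then $dd^c|x|^2>0$ on $\rr^4$. Let $f$ be the inclusion of $(\dd^2,J_0)$ in $(\rr^4,J)$. Each $f(\cdot,w)$ is holomorphic, and $df$ is complex linear exactly where $\chi=0$. This gives (i). By unique continuation (see (F1) below), a holomorphic extension of $f|_H$ would agree with $f$ on every disc $\dd\times\{w\}$. This gives (ii).
\end{proof}

\section{A cross theorem for pseudoholomorphic maps}\label{sec-cross}
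In this section $X$ is tamed by $\omega$, is weakly complete with exhaustion $\rho$, and contains no rational curve. We use three known facts.

\begin{itemize}
\item[(F1)] Two holomorphic maps from a plane domain to an almost complex manifold coincide if they agree on a nonempty open set. The same holds for solutions of a linear system $\xi_x+a\xi_y+b\xi=0$ with smooth matrix coefficients and $a^2=-\mathrm{Id}$ \cite[Section 2.3]{MS}.
\item[(F2)] Consider a sequence of holomorphic maps from a plane domain to a fixed compact subset of $X$, with bounded $\omega$-area on each compact set. Then a subsequence converges in $C^\infty_{loc}$. Indeed, unbounded derivatives would produce a rational curve by rescaling \cite[Chapter 4]{MS}.
\item[(F3)] (Chirka) In coordinates with $J(0)=J_0$, the function $\log|x|+C|x|$ is plurisubharmonic near $0$ for some $C>0$ \cite[Lemma 1.4]{IR}.
\end{itemize}

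We first construct an area form which ignores a small ball.

\begin{lemma}\label{balls}
Every point of $X$ has a compact neighborhood $B$, contained in a relatively compact open coordinate ball $B'$, with the following properties.
\begin{enumerate}[(i)]
\item There is a closed $2$-form $\theta$ on $X$ with $\theta=0$ on $\ov{B'}$ and $\theta>0$ on $X\setminus\ov{B'}$.
\item For each $a\in B$ there is a bounded smooth function $\sigma_a\geq0$ on $X$ which vanishes exactly at $a$ and is strictly plurisubharmonic near $\ov{B'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates centered at the point, with $J(0)=J_0$, and put $q=|x|^2$. On a small ball, $dd^cq>0$ and $\omega=d\eta$ with $|\eta|+|d^cq|\leq C|x|$. Given $\varepsilon>0$, there is a cut-off function $0\leq\kappa\leq1$ supported in this ball, equal to $1$ near $0$, with $|d\kappa|\leq\varepsilon/|x|$. For small $\varepsilon$, the closed form
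$$\omega_1=\omega+d\bigl(\kappa(d^cq-\eta)\bigr)=(1-\kappa)\omega+\kappa\,dd^cq+d\kappa\wedge(d^cq-\eta)$$
is positive. Choose $r>0$ so small that, on $\{q<3r\}$, we have $\omega_1=dd^cq$ and all the functions $|x-a|^2$ with $|a|^2\leq r$ are strictly plurisubharmonic. Put $B=\{q\leq r/2\}$ and $B'=\{q<r\}$.

Let $\psi$ be smooth and convex, constant on $(-\infty,r]$, with $\psi'>0$ on $(r,\infty)$ and $\psi'=1$ on $[2r,\infty)$. Set $\theta=dd^c\psi(q)$ on $\{q<3r\}$ and $\theta=\omega_1$ elsewhere. Since $dq\wedge d^cq\geq0$, (i) holds. For (ii), extend $|x-a|^2$ from $\{q\leq2r\}$ by a bounded positive function.
\end{proof}

We fix such $B$, $B'$ and $\theta$ for the rest of the section. For each compact $K\subset X$ and each $a\in B$, there is $C>0$ such that
\begin{equation}\label{domin}
C\theta+dd^c\sigma_a>0\quad\text{on }K.
\end{equation}

\begin{lemma}\label{normal}
Let $D$ be a plane domain and $K\subset X$ a compact set. Every sequence of holomorphic maps $\varphi_k:D\to K$ with $\sup_k\int_D\varphi_k^*\theta<\infty$ has a subsequence converging in $C^\infty_{loc}$. This applies in particular to all sequences with values in $\ov{B'}$.
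\end{lemma}

\begin{proof}
For a test function $0\leq\chi\leq1$ on $D$, (\ref{domin}) and integration by parts give
$$\int\chi\,\varphi_k^*\omega\leq C_1\int_D\varphi_k^*\theta+C_2\int(\sigma_a\circ\varphi_k)\,dd^c\chi .$$
The right side is bounded, so (F2) applies.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{cross}
There is an absolute constant $\tau\in(0,1)$ with the following property. Let $E,F\subset\ov\dd$ be compact sets containing $0$, such that all components of $\dd\setminus E$ and of $\dd\setminus F$ are simply connected. Put $\Gamma=(E\times\ov\dd)\cup(\ov\dd\times F)$. Let $g:\ov\dd^2\to X$ satisfy:
\begin{enumerate}[(a)]
\item $g$ is continuous on $\ov\dd^2\setminus(E\times F)$ and holomorphic on $\dd^2\setminus\Gamma$;
\item the restriction $g|_\Gamma$ is continuous and $g(\Gamma)\subset B$.
\end{enumerate}
Then $g(z_0,w_0)\in\ov{B'}$ whenever $|z_0|\leq\tau$ and $|w_0|\leq\tau$.
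\end{theorem}

The proof rests on two lemmas, which are proved at the end of the section. We denote by $m$ the normalized length on $\partial\dd$ and by $P[\,\cdot\,]$ the Poisson integral. A bounded holomorphic function on $\dd$ and its nontangential boundary function are denoted by the same letter. We set $c=1/20$.

\begin{lemma}\label{outer}
There is an absolute constant $\tau\in(0,1)$ such that the following holds. Let $E$ be as in Theorem \ref{cross}, let $U$ be a component of $\dd\setminus E$, and let $z_0\in U$ with $|z_0|\leq\tau$. Then there is a holomorphic function $h$ on $U$ such that
\begin{enumerate}[(i)]
\item $|h|$ tends to $e^c$ at every point of $\partial U\setminus E$;
\item $h(z_0)=0$, and $h$ maps $\{|h|<1\}$ biholomorphically onto $\dd$;
\item the inverse $\alpha:\dd\to U$ of this map satisfies $m\{\alpha\in E\}>3/4$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{shrink}
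Let $K\subset X$ be compact, let $a\in B$, and let $\varphi_k:\dd\to K$ be holomorphic with $\sup_k\int_\dd\varphi_k^*\theta<\infty$. Assume that, for every neighborhood $O$ of $a$,
$$m\{x\in\partial\dd:\ \varphi_k\text{ has at $x$ a radial limit belonging to }O\}\longrightarrow1.$$
Then $\varphi_k(0)\to a$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cross}]
We may assume that $(z_0,w_0)\notin\Gamma$. Let $U$ and $V$ be the components of $\dd\setminus E$ and $\dd\setminus F$ containing $z_0$ and $w_0$. Lemma \ref{outer} gives functions $h_1$ on $U$ and $h_2$ on $V$, with inverses $\alpha$ and $\beta$. Put
$$h(z,w)=h_1(z)h_2(w),\qquad G(s,t)=g(\alpha(s),\beta(t)).$$
The map $G$ is holomorphic on $\dd^2$, and we must prove that $G(0,0)\in\ov{B'}$.

\medskip
\emph{Step 1: a compact set.} Fix $e^{-c}<r_0<r_1<1$. For $r<1$, let
\begin{align*}
Q&=\{(z,w)\in U\times V:\ g(z,w)\notin B',\ |h_1|\geq r_0,\ |h_2|\geq r_0,\ |h|\leq1\},\\
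Q_r&=Q\cap\{\min(|h_1|,|h_2|)\leq r\}.
\end{align*}
We claim that $Q_r$ is compact. It is closed in $U\times V$. Let $(z_k,w_k)\in Q_r$ converge to $(z,w)\in\ov U\times\ov V$. By symmetry, and passing to a subsequence, we may assume that $|h_2(w_k)|\leq r$. Then $w\in\beta(r\ov\dd)\subset V$. Since $|h_1(z_k)|\leq1/r_0<e^c$, the point $z$ is not in $\partial U\setminus E$. If $z$ were in $E$, then $g$ would be continuous at $(z,w)$ with $g(z,w)\in B\subset B'$, contrary to $g(z_k,w_k)\notin B'$. Hence $z\in U$, and the claim follows.

By Lemma \ref{outer}(ii), $dh_j\neq0$ where $|h_j|<1$. So $dh=h_2\,dh_1+h_1\,dh_2$ does not vanish on any $Q_r$. Moreover, $Q\cap\{|h|\leq r^2\}\subset Q_r$. Thus the map $h:Q\cap\{|h|<1\}\to\dd$ is proper, and $h$ is a submersion near its domain.

\medskip
\emph{Step 2: oblique annuli.} For $r_1\leq|\lambda|<1$, consider
$$G_\lambda(s)=G(s,\lambda/s),\qquad|\lambda|<|s|<1.$$
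We show that these maps take their values in a fixed compact set and have uniformly bounded $\theta$-area. Note that $s\mapsto(\alpha(s),\beta(\lambda/s))$ parametrizes injectively a part of the curve $\{h=\lambda\}$ on which $|h_1|,|h_2|>r_1$.

Suppose that the maximum of $\rho\circ g$ on the compact set $Q\cap\{h=\lambda\}$ exceeds both $\max_{\ov{B'}}\rho$ and $\sup_{Q_{r_0}}\rho\circ g$. At each maximum point we have $g\notin\ov{B'}$ and $|h_1|,|h_2|>r_0$, so $Q$ contains a neighborhood of this point. By the maximum principle, the set of maximum points is open in $\{h=\lambda\}$. It is therefore a compact complex curve in $\cc^2$, which is impossible. Hence the functions $\rho\circ G_\lambda$ have a common upper bound.

Next let $T=g^*\theta$ on $U\times V$. Let $\chi=\chi_0(|h_1|)\chi_0(|h_2|)$, where $\chi_0\geq0$ is smooth, vanishes on $[0,r_0]$ and equals $1$ on $[r_1,\infty)$. The part of the support of $\chi T$ in $\{|h|<1\}$ lies in $Q$. By Step 1, integration along the fibers of $h$ defines a smooth function
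$$I(\lambda)=\int_{\{h=\lambda\}}\chi T,\qquad\lambda\in\dd.$$
Since $T$ is closed, $dI$ is the fiber integral of $d\chi\wedge T$. The part of the support of $d\chi\wedge T$ in $\{|h|\leq1\}$ lies in the compact set $Q_{r_1}$. So on $\{|h|<1\}$ this form agrees with a smooth form compactly supported in $\{dh\neq0\}$. The fiber integral of the latter is smooth on all of $\cc$. Hence $dI$ is bounded on $\dd$, and so is $I$. As $T\geq0$, we have $\int G_\lambda^*\theta\leq I(\lambda)$.

\medskip
\emph{Step 3: behavior near the edge.} Define on $\dd$
$$e_1=P[\mathbf 1_{\{\alpha\notin E\}}]+\bigl(P[|\alpha|^2]-|\alpha|^2\bigr).$$
The value of the second term at $s$ is $P[|\alpha-\alpha(s)|^2](s)\geq0$. In particular,
\begin{equation}\label{near}
(1-e_1(s))\dist(\alpha(s),E)^2\leq e_1(s).
\end{equation}
By Fatou's theorem, $e_1$ has nontangential limit $0$ almost everywhere on $\{\alpha\in E\}$.

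We now use Privalov's classical construction. For a compact set $A_1\subset\partial\dd$, put $P_1=P[\mathbf 1_{A_1}]$ and $\Sigma_1=\{P_1\geq1/2\}$. We have $P_1(s)\leq C(1-|s|)/\dist(s,A_1)$ with $C$ absolute. So $\Sigma_1$ lies in a union of Stolz angles of fixed aperture with vertices in $A_1$. By Egorov's theorem, we can choose $A_1$ with $m(A_1)>3/4$ such that $e_1(s)\to0$ as $|s|\to1$ in $\Sigma_1$. Define $e_2,A_2,P_2,\Sigma_2$ in the same way from $\beta$ and $F$. We claim that
\begin{equation}\label{compact}
\{(s,t)\in\Sigma_1\times\Sigma_2:\ G(s,t)\notin B'\}\ \text{ is a compact subset of }\dd^2.
\end{equation}

This set is closed in $\dd^2$. If it is not compact, then up to symmetry it contains a sequence $(s_k,t_k)$ with $|s_k|\to1$. We may assume that $t_k$ converges and that $(\alpha(s_k),\beta(t_k))\to(z_*,w_*)$. By (\ref{near}), $z_*\in E$. If the limit of $t_k$ is in $\dd$, then $w_*\in V$, and (a) gives $G(s_k,t_k)\to g(z_*,w_*)\in B$, a contradiction.

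So $|t_k|\to1$ and $w_*\in F$. Put $a=g(z_*,w_*)\in B$ and $\lambda_k=s_kt_k$. Let $R_k$ be the annulus $\{|\lambda_k|<|s|<1\}$, slit along the ray through $-s_k$. Let $\nu_k$ be the harmonic measure of $R_k$ at $s_k$. Since
$$\int|s-s_k|^2d\nu_k=\int|s|^2d\nu_k-|s_k|^2\leq1-|s_k|^2,$$
the $\nu_k$-measure of the slit tends to $0$.

The functions $P[\mathbf 1_{\{\alpha\notin E\}}]$ and $P[|\alpha-\alpha(s_k)|^2]$ are bounded, nonnegative and harmonic on $R_k$. The second one dominates the subharmonic function $|\alpha-\alpha(s_k)|^2$. Therefore
$$\nu_k\{|s|=1,\ \alpha(s)\notin E\}+\int|\alpha(s)-\alpha(s_k)|^2d\nu_k\leq e_1(s_k).$$
The same argument in the variable $t=\lambda_k/s$ gives
$$\nu_k\{|s|=|\lambda_k|,\ \beta(\lambda_k/s)\notin F\}+\int|\beta(\lambda_k/s)-\beta(t_k)|^2d\nu_k\leq e_2(t_k).$$
Both right sides tend to $0$. So for $s\in\partial R_k$ outside a set of $\nu_k$-measure $o(1)$, the point $(\alpha(s),\beta(\lambda_k/s))$ belongs to $(E\times V)\cup(U\times F)$ and is at distance $o(1)$ from $(z_*,w_*)$. By (a), $g$ is continuous at this point, so its value there is the nontangential limit of $G_{\lambda_k}$ at $s$. By (b), this value is at distance $o(1)$ from $a$.

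Let $\psi_k:\dd\to R_k$ be conformal with $\psi_k(0)=s_k$. It extends conformally across $\partial\dd$ except at four points, and it carries $m$ to $\nu_k$. By Step 2 and the preceding paragraph, Lemma \ref{shrink} applies to $G_{\lambda_k}\circ\psi_k$. Hence $G(s_k,t_k)\to a\in B'$. This contradiction proves (\ref{compact}).

\medskip
\emph{Step 4: conclusion.} For small $\delta>0$, the function
$$\Phi(s,t)=P_1(s)+P_2(t)-\tfrac32-\delta(2-|s|^2-|t|^2)$$
is strictly plurisubharmonic on $\dd^2$ and positive at the origin, and $\{\Phi\geq0\}\subset\Sigma_1\times\Sigma_2$. Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$. By (\ref{compact}), the form $G^*\theta\wedge d^c\kappa(\Phi)$ has compact support. Hence
$$0=\int_{\dd^2}G^*\theta\wedge dd^c\kappa(\Phi)\geq\int_{\dd^2}\kappa'(\Phi)\,(G^*\theta)^{1,1}\wedge dd^c\Phi.$$
The $(1,1)$-part of $G^*\theta$ is nonnegative, so it vanishes near the origin. If $G(0,0)\notin\ov{B'}$, this forces $dG=0$ near the origin, and $G(\cdot,0)$ is constant by (F1). But $0\in\Sigma_2$, and $\Sigma_1$ is not compact because $P_1$ has radial limit $1$ almost everywhere on $A_1$. This contradicts (\ref{compact}).
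\end{proof}

\begin{proof}[Proof of Lemma \ref{outer}]
Let $\gamma:U\to\dd$ be conformal with $\gamma(z_0)=0$, and let $u$ be the harmonic measure of $\partial U\setminus E$ in $U$. The domain $U$ is simply connected, hence regular for the Dirichlet problem. The sets $\partial U\setminus E$ and $\partial U\cap\dd$ are disjoint and open in $\partial U$. So $u$ tends to $1$ at each point of the first and to $0$ at each point of the second. Let $\tilde u$ be a harmonic conjugate of $u$, and put
$$h=\gamma\,e^{c(u+i\tilde u)}.$$
Then (i) holds. Since $|h|\geq|\gamma|$, each component of $\{|h|<1\}$ is mapped properly onto $\dd$. As $h$ has only one zero, which is simple, (ii) follows.

For (iii), note that if $x\in\partial\dd$ and $\alpha(x)\notin E$, then either $|\alpha(x)|>1/2$, or $\alpha(x)\in U$ and $|\alpha(x)|\leq1/2$. We estimate the two sets of such $x$ separately.

The function $\alpha$ is univalent and omits $0$, so $|\alpha'(0)|\leq4|z_0|$ by Koebe's theorem. By Prawitz' inequality, the normalized univalent functions form a bounded subset of the Hardy space $H^{1/4}$ \cite[Chapter 2]{Dur}. Hence $\int|\alpha|^{1/4}dm\leq C|z_0|^{1/4}$ with $C$ absolute. We choose $\tau$ so small that this gives $m\{|\alpha|>1/2\}<1/8$.

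Now let $v=\log^+|h|$ on $U$ and $v=0$ on $\dd\setminus U$. Since $0\leq v\leq cu$ on $U$, the function $v$ is continuous and subharmonic on $\dd$, with $0\leq v\leq c$. By Jensen's formula at $0$, its Riesz measure $\frac1{2\pi}\Delta v$ has mass at most $c/\log2$ on $\{|z|\leq1/2\}$. In $U$ this measure is $\frac1{2\pi}|dh|$ along $\{|h|=1\}$. If $\alpha(x)\in U$, then $h(\alpha(x))=x$. Therefore
$$m\{x:\ \alpha(x)\in U,\ |\alpha(x)|\leq\tfrac12\}\leq\frac1{2\pi}\int_{\{|h|=1,\ |z|\leq1/2\}}|dh|\leq\frac c{\log2}<\frac18.$$
This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{shrink}]
By Lemma \ref{normal}, it suffices to show that $\varphi\equiv a$ whenever a subsequence of $(\varphi_k)$ converges to $\varphi$. Put $\sigma=\sigma_a$, and write $\langle u\rangle_r$ for the mean of $u$ on $\{|\zeta|=r\}$.

By (\ref{domin}), we have $\Delta(\sigma\circ\varphi_k)\geq-2\pi\mu_k$, where the positive measures $\mu_k=C\varphi_k^*\theta$ have mass at most some constant $N$. Hence $r\frac d{dr}\langle\sigma\circ\varphi_k\rangle_r\geq-N$, and
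$$\langle\sigma\circ\varphi_k\rangle_r\leq\limsup_{R\to1}\langle\sigma\circ\varphi_k\rangle_R+N\log(1/r).$$
The function $\sigma$ is bounded and $\sigma(a)=0$. So the first term on the right tends to $0$ as $k\to\infty$, by the hypothesis and Fatou's lemma. Thus $\langle\sigma\circ\varphi\rangle_r\leq N\log(1/r)$.

The measure $\mu=C\varphi^*\theta$ is finite. Let $\mathcal G\geq0$ be the Green function of $\dd$, and let $p=\int\mathcal G(\cdot,\xi)\,d\mu(\xi)$. The function $(\sigma\circ\varphi-p)^+$ is subharmonic, and its means tend to $0$ as $r\to1$. Hence $\sigma\circ\varphi\leq p$.

Let $|\zeta_j|\to1$, and let $\iota_j$ be automorphisms of $\dd$ with $\iota_j(0)=\zeta_j$. For $0<r<1$, dominated convergence gives
$$\langle\sigma\circ\varphi\circ\iota_j\rangle_r\leq\langle p\circ\iota_j\rangle_r=\int\min\bigl(\log(1/r),\mathcal G(\zeta_j,\xi)\bigr)\,d\mu(\xi)\longrightarrow0.$$
Lemma \ref{normal} applies to the sequence $\varphi\circ\iota_j$, and by this estimate each of its limits is the constant $a$. Therefore $\varphi(\zeta)\to a$ as $|\zeta|\to1$.

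Let $\ell$ be the function of (F3) centered at $a$. On an annulus $\{r<|\zeta|<1\}$, the function $\ell\circ\varphi$ is subharmonic or identically $-\infty$, and it tends to $-\infty$ at $\partial\dd$. In the first case its means would be a finite convex function of $\log|\zeta|$ tending to $-\infty$ at a finite endpoint, which is impossible. So $\varphi=a$ on this annulus, and $\varphi\equiv a$ by (F1).
\end{proof}

\section{Separately holomorphic maps and Hartogs figures}\label{sec-main}
To reduce Theorem \ref{main} to Theorem \ref{cross}, we need the small discs of Nijenhuis and Woolf \cite{NW}, and an analogue of Osgood's lemma.

\begin{lemma}\label{discs}
Let $N$ be a neighborhood of a point $p$ in an almost complex manifold. In suitable coordinates centered at $p$, there are holomorphic discs $\varphi_{a,v}:2\dd\to N$, depending continuously on $(a,v)$ in an open neighborhood of $(0,0)$, such that
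\begin{enumerate}[(i)]
\item $\varphi_{a,v}(0)=a$ and $\partial_x\varphi_{a,v}(0)=v$;
\item for fixed $v$ and $\zeta$, the map $a\mapsto\varphi_{a,v}(\zeta)$ is open;
\item the points $\varphi_{0,v}(\tau)$ cover a neighborhood of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which the structure $J_N$ of $N$ equals $J_0$ at $p$. Consider the operator $\varphi\mapsto\varphi_x+J_N(\varphi)\varphi_y$ from $C^{1,1/2}(2\ov\dd)$ to $C^{0,1/2}(2\ov\dd)$. Its differential at $0$ is $2\ov\partial$, which has a bounded right inverse. So its zeros near $0$ form a manifold tangent to the space of $J_0$-holomorphic maps. Take a submanifold tangent to the complex affine maps, and parametrize it by the $1$-jet $(a,v)$ at $0$. This gives a $C^1$ family whose differential at $(0,0)$ is $(a,v)\mapsto a+\zeta v$. After shrinking the parameter set, the inverse function theorem gives (ii) and (iii).
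\end{proof}

\begin{lemma}\label{osgood}
Let $X$ and $B'$ be as in Section \ref{sec-cross}, and let $N_1,N_2$ be almost complex manifolds. Every separately holomorphic map $f:N_1\times N_2\to X$ with values in $\ov{B'}$ is holomorphic.
\end{lemma}

\begin{proof}
Take the discs of Lemma \ref{discs} at a point of $N_1$. By Lemma \ref{normal}, the discs $f(\varphi_{a,v}(\cdot),w)$ form a relatively compact family in $C^\infty_{loc}$. Their derivatives at $0$ are $d_1f(a,w)v$, so the partial differential $d_1f$ is locally bounded. The same holds for $d_2f$, and hence $f$ is continuous. These discs therefore depend continuously on $(a,v,w)$ in the pointwise sense and, by compactness, in $C^\infty_{loc}$. So $d_1f$ is continuous, and likewise $d_2f$. Thus $f$ is $C^1$ with complex linear differential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii). Define $R:\cc^2\to\pp^1$ by
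\begin{equation}\label{R}
R(z,w)=\frac{zw}{z^2+w^2},\qquad R(0,0)=0.
\end{equation}
This map is separately holomorphic and takes every value in every neighborhood of the origin. Its composition with a rational curve is therefore discontinuous. So (iii) implies (i).

Assume (i). Statement (ii) is local, and by induction it suffices to treat $k=2$. Let $f:\Omega\to X$ be separately holomorphic. Let $S$ be the closed set of points which have no neighborhood on which $f$ is holomorphic, and suppose that $S\neq\emptyset$.

\medskip
\emph{Step 1: localization.} Cover $X$ by the interiors of countably many sets $B$ given by Lemma \ref{balls}. For such a $B$, and for $N_1,N_2$ in countable bases of $M_1,M_2$ with $N_1\times N_2\subset\Omega$, consider
$$\{(z,w)\in S\cap(N_1\times N_2):\ f(\{z\}\times N_2)\cup f(N_1\times\{w\})\subset B\}.$$
By separate continuity, this set is closed in $S\cap(N_1\times N_2)$, and these countably many sets cover $S$. By Baire's theorem, one of them is somewhere dense in $S$. Being locally closed, it has an interior point $(p_1,p_2)$ in $S$. Shrink $N_1$ and $N_2$ around $p_1$ and $p_2$ so that it contains $S\cap(N_1\times N_2)$, and replace $\Omega$ by $N_1\times N_2$.

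Let $E\subset N_1$ and $F\subset N_2$ be the relative closures of the two projections of $S$. Using separate continuity again, we get
\begin{equation}\label{loc}
S\subset E\times F,\qquad f\bigl((E\times N_2)\cup(N_1\times F)\bigr)\subset B.
\end{equation}
Let $B'$ and $\theta$ correspond to $B$. Fix the families of discs of Lemma \ref{discs} at $p_1$ in $N_1$ and at $p_2$ in $N_2$.

\medskip
\emph{Step 2: for every disc $\varphi_{a,v}$ of the first family, all components of $\dd\setminus\varphi_{a,v}^{-1}(E)$ are simply connected.} Otherwise there are a smoothly bounded Jordan domain $D\Subset\dd$ and a point $\zeta_0\in D$ with $\varphi_{a,v}(\partial D)\cap E=\emptyset$ and $\varphi_{a,v}(\zeta_0)\in E$. By Lemma \ref{discs}(ii), after moving $a$ slightly we may assume that $z_0=\varphi_{a,v}(\zeta_0)$ lies in the projection of $S$. Choose $w_0$ with $(z_0,w_0)\in S$.

The compact set $\varphi_{a,v}(\partial D)\times\{w_0\}$ avoids $S$ and is mapped into $B$. So there is a connected open neighborhood $W$ of $w_0$ such that, for all $a'$ near $a$,
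$$\varphi_{a',v}(\partial D)\cap E=\emptyset,\qquad f\bigl(\varphi_{a',v}(\partial D)\times W\bigr)\subset B'.$$
Fix such an $a'$. For $w\in W$, put $u_w=f(\varphi_{a',v}(\cdot),w)$ and $I(w)=\int_Du_w^*\theta$. By the maximum principle for $\rho\circ u_w$, all the sets $u_w(D)$ lie in one compact set.

We claim that $I\equiv0$. On $W\cap F$ this follows from (\ref{loc}). On $\ov D\times(W\setminus F)$, the map $(\zeta,w)\mapsto u_w(\zeta)$ is smooth. The pull-back of $\theta$ by this map is closed and vanishes near $\partial D\times(W\setminus F)$. By Stokes' theorem, $I$ is constant on each component $W'$ of $W\setminus F$.

Since $W$ is connected and meets $F$, there are points $w_k\in W'$ converging to some $w_*\in W\cap F$. By separate continuity, $u_{w_k}\to u_{w_*}$ pointwise. The $\theta$-areas $I(w_k)$ are all equal, so by Lemma \ref{normal} the convergence is locally uniform in $D$. It is also uniform near $\partial D$, because $f$ is continuous outside $S$. As $u_{w_*}(\ov D)\subset B$, we get $u_{w_k}(\ov D)\subset B'$ for large $k$. So $I=0$ on $W'$, which proves the claim.

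Consequently $du_w=0$ on the open subset of $D$ where $u_w\notin\ov{B'}$. If this set were nonempty, each of its components would be closed in $D$, and $u_w$ would be constant. This is excluded by $u_w(\partial D)\subset B'$. Hence $f(\varphi_{a',v}(\zeta_0),w)\in\ov{B'}$ for all $a'$ near $a$ and all $w\in W$. By Lemmas \ref{discs}(ii) and \ref{osgood}, $f$ is holomorphic near $(z_0,w_0)$, a contradiction.

The same conclusion holds for the second family and $F$.

\medskip
\emph{Step 3: conclusion.} Let $(z,w)$ be close to $(p_1,p_2)$. By Lemma \ref{discs}(iii), the two families contain discs $\varphi_1,\varphi_2$ with $\varphi_j(0)=p_j$, $\varphi_1(\tau)=z$ and $\varphi_2(\tau)=w$. Put
$$g(\zeta,\xi)=f(\varphi_1(\zeta),\varphi_2(\xi)),\qquad E'=\ov\dd\cap\varphi_1^{-1}(E),\qquad F'=\ov\dd\cap\varphi_2^{-1}(F).$$
By Step 2, $E'$ and $F'$ satisfy the hypotheses of Theorem \ref{cross}. Condition (a) and the inclusion in (b) follow from (\ref{loc}). For $\zeta\in E'$, the discs $g(\zeta,\cdot):2\dd\to B$ are equicontinuous on $\ov\dd$, by Lemma \ref{normal}. Since $g$ is also continuous in $\zeta$, its restriction to $E'\times\ov\dd$ is continuous. The same is true on $\ov\dd\times F'$, and so (b) holds.

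Theorem \ref{cross} now gives $f(z,w)=g(\tau,\tau)\in\ov{B'}$. Thus $f$ maps a neighborhood of $(p_1,p_2)$ into $\ov{B'}$. By Lemma \ref{osgood}, $(p_1,p_2)\notin S$. This contradiction proves (ii).
\end{proof}

\begin{example}\label{ex}
Theorem \ref{main} fails without weak completeness, even for K\"ahler targets. Let $R$ be as in (\ref{R}), and let $d$ be the spherical distance. Let $Y\subset\cc^2\times\pp^1$ be the closure of
$$\{(p,t):\ p\neq0,\ t\in\{1,\infty\},\ d(t,R(p))\geq\tfrac12d(1,\infty)\}.$$
The set $Y$ meets every fiber $\{p\}\times\pp^1$, so $X=(\cc^2\times\pp^1)\setminus Y$ contains no rational curve. It avoids the graph of $R$, because $R$ is continuous outside the origin and $R(0)\notin\{1,\infty\}$. So $p\mapsto(p,R(p))$ is a discontinuous separately holomorphic map into $X$.
\end{example}

We turn to real analytic structures. In this setting holomorphic maps are real analytic, by Morrey's theorem on analytic elliptic systems \cite{Mor}.

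\begin{proof}[Proof of Theorem \ref{ext}]
Let $f$ be the given map. Let $W'$ be the open set of points of $W$ having a neighborhood $O$ such that $f|_{A\times O}$ extends holomorphically to $\dd\times O$. By (F1) these extensions are unique. They therefore define an extension to $\dd\times W'$, still denoted by $f$.

Suppose that $W'\neq W$. Take a path from $W_0$ to $W\setminus W'$, and let $w_*$ be its first point outside $W'$. Let $O$ be a coordinate ball around $w_*$. Then $w_*$ lies in the closure of some component $O'$ of $O\cap W'$.

Since $H^2(A\times O,\rr)=0$, we have $f^*\omega=d\eta$ on $A\times O$. For $r<R<1$, Stokes' theorem shows that
$$\int_{\{|\zeta|<R\}\times\{w\}}f^*\omega-\int_{\{|\zeta|=R\}\times\{w\}}\eta$$
is constant for $w\in O'$. So as $w\to w_*$ in $O'$, the discs $f(\cdot,w)|_{R\dd}$ have bounded area. By the maximum principle for $\rho$, they also stay in a compact set. By (F2) and (F1), the discs $f(\cdot,w)$ converge in $C^\infty_{loc}(\dd)$ to a holomorphic disc $\varphi$ which equals $f(\cdot,w_*)$ on $A$.

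Fix $r<r'<R<1$, and put $D=R\dd$ and $A'=\{r'<|\zeta|<R\}$. Choose a real analytic Riemannian metric on $X$, which exists by \cite{Gra}. Parallel transport along radii gives a real analytic frame $(v_i)$ of $\varphi^*TX$. Put
$$e(\zeta,\xi)=\exp_{\varphi(\zeta)}\Bigl(\sum_i\xi_iv_i(\zeta)\Bigr).$$
For small $\xi$, the map $\zeta\mapsto e(\zeta,\xi(\zeta))$ is holomorphic on $D$ if and only if
$$\mathcal P(\xi):=\xi_x+a(\zeta,\xi)\xi_y+b(\zeta,\xi)=0.$$
Here $a=(\partial_\xi e)^{-1}J\partial_\xi e$ and $b=(\partial_\xi e)^{-1}(\partial_xe+J\partial_ye)$ are real analytic near $\ov D\times\{0\}$, with $a^2=-\mathrm{Id}$ and $b(\zeta,0)=0$.

The Sobolev space $W^{3,2}(D)$ is a Banach algebra, it acts on $W^{2,2}(D)$ by multiplication, and it embeds in $C^1(\ov D)$. Expanding $a$ and $b$ in powers of $\xi$, we see that
$$\Lambda(\xi)=\bigl(\mathcal P(\xi),\xi|_{A'}\bigr)\in W^{2,2}(D)\times W^{3,2}(A')$$
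is real analytic near $0\in W^{3,2}(D)$. Its differential $L$ at $0$ is injective, by (F1). The interior elliptic estimate gives
$$\|\xi\|_{W^{3,2}(D)}\leq C\bigl(\|L\xi\|+\|\xi\|_{L^2(D)}\bigr),$$
so $L$ has closed range. As these are Hilbert spaces, $L$ has a bounded left inverse $\Pi$. Hence $\Pi\circ\Lambda$ is a real analytic diffeomorphism near $0$.

For $w$ in a small ball $O_1$ around $w_*$, write $f(\zeta,w)=e(\zeta,y_w(\zeta))$ on $A'$. The map $w\mapsto y_w\in W^{3,2}(A')$ is real analytic, and $y_{w_*}=0$. Shrinking $O_1$, we may define
$$\xi_w=(\Pi\circ\Lambda)^{-1}\bigl(\Pi(0,y_w)\bigr),\qquad\tilde f(\zeta,w)=e(\zeta,\xi_w(\zeta)).$$
The map $\tilde f$ is $C^1$ on $D\times O_1$. For each fixed $\zeta$, both $\tilde f(\zeta,w)$ and $d\tilde f(\zeta,w)$ are real analytic in $w$.

Let $w\in O'$ be close to $w_*$. By the convergence above, $f(\zeta,w)=e(\zeta,\xi(\zeta))$ on $D$, with $\xi$ small in $W^{3,2}(D)$. Then $\Lambda(\xi)=(0,y_w)$, so $\xi=\xi_w$. Thus $\tilde f=f$ on $D\times O_2$ for some nonempty open set $O_2\subset O_1$. By analytic continuation in $w$,
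$$d\tilde f\circ J'=J\circ d\tilde f\ \text{ on }D\times O_1,\qquad\tilde f=f\ \text{ on }(A\cap D)\times O_1.$$
Hence $w_*\in W'$, a contradiction.
\end{proof}

\end{document}
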